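\pdfoutput=1
\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hol}{\operatorname{Hol}}

\title{\textbf{Spin--Torsion Transport:}\\[4pt]
\large\textbf{Screened Circulation, M\"obius Holonomy and Flip Sources
of Toroidal Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

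\begin{document}
\maketitle

\begin{abstract}
We study the Yukawa-screened axial potential of a poloidal spin current
on a finite torus, and the transport of a Dirac spinor in it. The
circulation, previously evaluated only without screening, is obtained
for every contour and every screening mass. For contours that encircle
the tube simply, we find its exact range, a sharp positive lower bound
and its exponential decay rate.

Screening destroys the topological character of the circulation, but a
different invariant survives. We prove that the potential has no zeros
outside the tube, and that a massive spinor carried around a meridional
contour of linking number $N$ has holonomy $(-1)^N$. On the interface
between two opposite tori, the holonomy around the axis is $-1$. Both
values are independent of the screening and realize the M\"obius twist
proposed for these domains.

We then derive the mixed-chirality source from the Dirac equation in the
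spatially varying field, with an error bound uniform in the fermion mass.
Its strength integrated across the interface is nonzero and oscillates.
This answers a question raised by Varani.
\end{abstract}

\section{Introduction}

In Refs.~\cite{r1,r2}, Varani associated toroidal torsion domains with
chiral neutrino currents and proposed a M\"obius-like twist of the
spinorial frame between opposite domains. Reference~\cite{source} models
a domain by a poloidal current on a torus of radii $a<R$. Its main
toroidal result is the unscreened circulation of the axial potential,
\begin{equation}\label{eq:old}
\Phi_\cC(0)=N\Phi_0,\qquad
\Phi_0=2\pi j_0\bigl(R-\sqrt{R^2-a^2}\bigr),
\end{equation}
where $j_0$ is the current strength and $N$ the linking number. With
screening, it proves only that the circulation is not determined by $N$.
It treats the spinor in uniform fields and takes the interface source as
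an input. The spinor holonomy and the calculation of that source are
left open.

Related results are known in other settings. The Aharonov--Bohm
effect~\cite{ab} with a massive photon was studied by Boulware and
Deser~\cite{bd}, and unscreened closed flux tubes in
Refs.~\cite{carron,heras}. The sign change of a real eigenvector around
a degeneracy is due to Herzberg and Longuet-Higgins~\cite{hlh} and is a
special case of Berry's phase~\cite{berry}. March-Russell, Preskill and
Wilczek~\cite{mpw} applied it to a nonrelativistic spin circling a
magnetic vortex, and Sj\"oqvist~\cite{sjoqvist} to a neutron circling a
wire. We use the same mechanism. What has to be established here is the
winding of the screened toroidal field, and its effect on a relativistic
spinor. For propagation we use the WKB method~\cite{rk}, whose leading
order gives the known spin precession in torsion~\cite{audretsch}. The
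mixed-chirality source vanishes at that order and requires the next one.

The main question is what remains of Eq.~\eqref{eq:old} when the field
is screened and acts on a massive fermion. Section~\ref{sec:field}
determines the potential and its direction. Section~\ref{sec:circ}
extends Eq.~\eqref{eq:old} to every screening mass.
Section~\ref{sec:hol} obtains a linking invariant that screening does not
change, together with the interface twist. Section~\ref{sec:flip}
computes the flip source.

\paragraph{Conventions.}
We set $\hbar=c=1$. The screening mass is $M\ge0$ and the fermion mass is
$m$. In Ref.~\cite{source}, $M$ and $j_0$ are called $M_T$ and $K_0$. We
absorb the coupling into $j_0$ and take $j_0>0$. The background is
prescribed, static and purely spatial. In the chiral representation,
\[
\bSig=\begin{pmatrix}\bsig&0\\0&\bsig\end{pmatrix},\qquad
\gamma^5=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
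\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\bal=\gamma^5\bSig .
\]
The Hamiltonian and the real flip source of Ref.~\cite{source} are
\begin{equation}\label{eq:H}
H=-i\bal\cdot\nabla+m\beta+\bSig\cdot\bA(\bx),\qquad
iS=i(\psi_L^\dagger\psi_R-\psi_R^\dagger\psi_L)=\psi^\dagger\Gamma\psi,
\end{equation}
with $\Gamma=i\beta\gamma^5$. Contours are closed, piecewise smooth and
disjoint from the solid tori. The word exterior refers to the complement
of these tori.

\section{Toroidal sources and the screened potential}\label{sec:field}

\subsection{Reduction to a positive scalar function}

Let $\mathbb H=\{(\rho,z):\rho>0\}$ be the meridional half-plane, and let
$D=\{(\rho-R)^2+z^2\le a^2\}$ be the section of the tube. Its boundary is
$(R+a\cos\theta,a\sin\theta)$ and carries the surface current
$(j_0/\rho)\be_\theta$. As a distribution, this current is the curl of
$\mathbf B_0=-(j_0/\rho)\mathbf 1_D\,\be_\phi$. With the Yukawa kernel
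$G_M(r)=e^{-Mr}/(4\pi r)$, the potential is therefore
\[
\bA=\nabla\times\mathbf W,\qquad \mathbf W=G_M*\mathbf B_0 .
\]
It is bounded and continuous, real-analytic in the exterior, and tends to
zero at infinity.

By axial symmetry we can write $\mathbf W=-\rho u(\rho,z)\be_\phi$, where
\begin{gather*}
\rho u=2j_0\int_D\int_0^\pi G_M(d)\cos\xi\,d\xi\,d\rho'dz',\\
d^2=\rho^2+\rho'^2-2\rho\rho'\cos\xi+(z-z')^2 .
\end{gather*}
Integration by parts in $\xi$ gives
\begin{equation}\label{eq:u}
u=\frac{j_0}{2\pi}\int_D\int_0^\pi\rho'\,k(d)\sin^2\xi\,d\xi\,d\rho'dz',
\qquad
k(r)=\frac{(1+Mr)e^{-Mr}}{r^3}.
\end{equation}
Since $k>0$, we have $u>0$. We shall also use $k'<0$. The components of
the potential are
\begin{equation}\label{eq:A}
A_\rho=\rho\,\partial_zu,\qquad A_\phi=0,\qquad
A_z=-2u-\rho\,\partial_\rho u .
\end{equation}
From $\nabla\cdot\mathbf W=0$ and $(-\nabla^2+M^2)\mathbf W=\mathbf B_0$
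we obtain $\nabla\times\bA=\mathbf B_0-M^2\mathbf W$, that is,
\begin{equation}\label{eq:curl}
\partial_\rho A_z-\partial_zA_\rho=\frac{j_0}{\rho}\mathbf 1_D-M^2\rho u .
\end{equation}

\subsection{Direction of the potential}

\begin{proposition}\label{prop:nozero}
For every $M\ge0$ and $0<a<R$, the potential has no zeros in the
exterior. The vector $(A_\rho,A_z)$ has winding number one around $D$.
\end{proposition}

\begin{proof}
The section of $D$ at fixed $\rho'$ is $|z'|\le\ell$, with
$\ell=\sqrt{a^2-(\rho'-R)^2}$. At exterior points, Eq.~\eqref{eq:u} gives
\[
\partial_zu=\frac{j_0}{2\pi}\int_{R-a}^{R+a}\int_0^\pi
\rho'\sin^2\xi\,\bigl[k(d_+)-k(d_-)\bigr]\,d\xi\,d\rho',
\]
where $d_\pm$ is $d$ with $z-z'$ replaced by $z\pm\ell$. For $z>0$ we have
$d_+>d_-$, and for $z<0$ the reverse. At $z=0$ the $z$-derivative of the
bracket is $2k'(d_+)\ell/d_+$. Hence
\begin{equation}\label{eq:signs}
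z\,\partial_zu<0\quad(z\ne0),\qquad \partial_z^2u<0\quad(z=0).
\end{equation}
By Eq.~\eqref{eq:A}, $A_\rho\ne0$ when $\rho>0$ and $z\ne0$. On the axis,
$A_z=-2u<0$.

It remains to examine $z=0$. There, for $\rho>0$ in the exterior,
Eqs.~\eqref{eq:curl} and~\eqref{eq:signs} give
\[
\partial_\rho A_z=\rho\,\partial_z^2u-M^2\rho u<0 .
\]
On $[0,R-a)$, the function $A_z$ decreases from a negative value, so it
is negative. On $(R+a,\infty)$ it decreases to zero, so it is positive.
Thus $\bA\ne0$ throughout the exterior.

Consider a circle concentric with $D$, of radius between $a$ and $R$.
For $\theta\ne0,\pi$, the vectors $\bA$ and $\be_\theta$ have radial
components of the same sign. For $\theta=0,\pi$ they have vertical
components of the same sign. The linear interpolation between them never
vanishes, so both have winding number one.
\end{proof}

\paragraph{Two opposite domains.}
Following Ref.~\cite{source}, place coaxial tori of strengths $\pm j_0$
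at heights $\pm z_0$, with $z_0>a$. We call the plane $z=0$ the
interface. The potential of the pair is given by Eq.~\eqref{eq:A} with
$u$ replaced by $u(\rho,z-z_0)-u(\rho,z+z_0)$. Hence $A_\rho$ is even in
$z$ and $A_z$ is odd. By Eq.~\eqref{eq:signs}, $A_\rho>0$ in the slab
$|z|<z_0-a$ off the axis. On the interface,
\begin{equation}\label{eq:interface}
\bA=g(\rho)\,(x,y,0),\qquad g(\rho)=-2\,\partial_zu(\rho,z_0)>0 .
\end{equation}

\section{Circulation at arbitrary screening}\label{sec:circ}

We consider one torus and write $\Phi_\cC(M)=\oint_\cC\bA\cdot d\bx$. Let
$\nu_\cC(\rho,z)$ be the winding number of the projection of $\cC$ to the
$(\rho,z)$ half-plane, counted positively in the sense of increasing
$\theta$. On $D$ it equals the linking number $N$. We call $\cC$
\emph{simple} if its projection is a positively oriented Jordan curve in
$\mathbb H$ bounding a region $\mathcal R\supset D$. The contour itself
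need not be planar.

\begin{proposition}\label{prop:circ}
For every contour and every $M\ge0$,
\begin{equation}\label{eq:Phi}
\Phi_\cC(M)=N\Phi_0-M^2\int_{\mathbb H}\nu_\cC\,\rho u\,d\rho\,dz ,
\end{equation}
with $u$ given by Eq.~\eqref{eq:u}. For $M>0$ define
\begin{equation}\label{eq:Phiinf}
\Phi_\infty=j_0M\int_DK_1(M\rho)\,d\rho\,dz,\qquad
\Phi_D=\Phi_0-M^2\int_D\rho u\,d\rho\,dz ,
\end{equation}
where $K_\nu$ is the modified Bessel function. Then every simple contour
satisfies
\begin{equation}\label{eq:positive}
\Phi_\cC(M)=\Phi_\infty+M^2\int_{\mathbb H\setminus\mathcal R}
\rho u\,d\rho\,dz .
\end{equation}
The circulation decreases strictly as $\mathcal R$ grows, and its values
on simple contours fill exactly the interval $(\Phi_\infty,\Phi_D)$. If
$\delta$ is the distance from a simple contour to the torus, then
\begin{equation}\label{eq:rate}
\lim_{M\to\infty}M^{-1}\ln\Phi_\cC(M)=-\delta .
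\end{equation}
\end{proposition}

\begin{proof}
The form $\bA\cdot d\bx=A_\rho\,d\rho+A_z\,dz$ does not involve $\phi$, so
its integral depends only on the projected curve. Green's formula with
winding numbers, applied to Eq.~\eqref{eq:curl}, gives
Eq.~\eqref{eq:Phi}, because $j_0\int_D\rho^{-1}d\rho\,dz=\Phi_0$. The
formula is justified across $\partial D$ by mollification, since $\bA$ is
continuous and its curl is bounded.

Let $M>0$. Apply Eq.~\eqref{eq:Phi} to a large half-disk whose diameter
lies on the axis. The arc contributes an exponentially small amount, and
the axis is traversed downwards. In the limit,
\[
\Phi_0-M^2\int_{\mathbb H}\rho u\,d\rho\,dz
=2\int_{\mathbb R}u(0,z)\,dz
=\frac{j_0}{2}\int_D\int_{\mathbb R}\rho'k(d)\,dz\,d\rho'dz' ,
\]
where now $d^2=\rho'^2+(z-z')^2$. We have
$\rho'k(d)=-\partial_{\rho'}(e^{-Md}/d)$ and
$\int_{\mathbb R}e^{-Md}d^{-1}dz=2K_0(M\rho')$. The inner integral is
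therefore $2MK_1(M\rho')$, and the right-hand side equals $\Phi_\infty$.
Subtraction from Eq.~\eqref{eq:Phi} proves Eq.~\eqref{eq:positive}.

Monotonicity and the strict bounds follow from $u>0$. A continuous
increasing family of regions that starts near $D$ and exhausts
$\mathbb H$ gives every intermediate value.

On $\cC$, the Yukawa integral over the surface current gives
$|\bA|\le Ce^{-M\delta}$, with $C$ independent of $M$. This proves the
upper bound in Eq.~\eqref{eq:rate}. For the lower bound, choose points of
the projected curve and of $D$ at distance $\delta$. Given
$\varepsilon>0$, choose small disks in $\mathbb H\setminus\mathcal R$ and
in $D$ within $\varepsilon$ of these points. On these disks
$d\le\delta+3\varepsilon$ for all sufficiently small $\xi$. All
integrands in Eqs.~\eqref{eq:u} and~\eqref{eq:positive} are positive, so
$\Phi_\cC(M)\ge c_\varepsilon M^2e^{-M(\delta+3\varepsilon)}$ with
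$c_\varepsilon>0$ independent of $M$. Let $M\to\infty$ and then
$\varepsilon\to0$.
\end{proof}

Reference~\cite{source} observed that the screened circulation decreases
away from the tube. Equation~\eqref{eq:positive} proves this and shows
that the limit is positive, because a linking contour must pass through
the hole. As $M\to0$, the interval $(\Phi_\infty,\Phi_D)$ shrinks to the
point $\Phi_0$.

The relation to the toroidal moment $T_z=-\pi^2j_0Ra^2$ of
Ref.~\cite{source} also extends. Expanding $K_1$ about the centre of $D$
at fixed $M$ and $R$ gives
\begin{equation}\label{eq:thin}
\Phi_\infty=-\frac{T_z}{\pi R^2}\,MR\,K_1(MR)\,\bigl[1+O(a^2)\bigr].
\end{equation}
The factor $MR\,K_1(MR)$ tends to one in the unscreened limit.

\section{Spinor holonomy and the M\"obius twist}\label{sec:hol}

\subsection{Local energy branches}

The local Hamiltonian is
$H(\bp,\bA)=\bal\cdot\bp+m\beta+\bSig\cdot\bA$. Its spectrum is that of a
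constant axial background~\cite{ck}. We recall it in order to locate the
degeneracies. One has
\begin{gather*}
H^2=\bp^2+m^2+\bA^2+2Z,\qquad
Z=m\beta\,\bSig\cdot\bA+\gamma^5\,\bp\cdot\bA,\\
Z^2=m^2\bA^2+(\bp\cdot\bA)^2 .
\end{gather*}
The matrices $Z$, $H$ and $HZ$ are traceless, and $Z$ commutes with $H$.
For $m>0$ and $\bA\ne0$, the two eigenspaces of $Z$ are therefore
two-dimensional, and $H$ is traceless on each. The eigenvalues of $H$ are
$\pm\lambda_+$ and $\pm\lambda_-$, where
\begin{equation}\label{eq:lambda}
\lambda_\pm^2=\bp^2+m^2+\bA^2\pm2\sqrt{m^2\bA^2+(\bp\cdot\bA)^2}.
\end{equation}
Thus $\lambda_+$ is simple for every $\bp$. Since
$\lambda_-^2\ge(\sqrt{\bp^2+m^2}-|\bA|)^2$, the eigenvalue $\lambda_-$ is
also simple for every $\bp$ when $0<|\bA|<m$.

Let $\bx(\tau)$, $0\le\tau\le1$, describe a contour, and let $\bp(\tau)$ be
a closed, piecewise smooth momentum profile. Take a unit eigenvector
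$w(\tau)$ of a simple eigenvalue $\lambda(\tau)$, with $w^\dagger w'=0$.
The holonomy is defined by $w(1)=\Hol(\cC)\,w(0)$. Its dynamical meaning
is given by the adiabatic theorem~\cite{kato}: the solution of
$i\psi'=\kappa H(\tau)\psi$ with $\psi(0)=w(0)$ satisfies
\begin{equation}\label{eq:kato}
\psi(\tau)=e^{-i\kappa\int_0^\tau\lambda}\,w(\tau)+O(\kappa^{-1}),
\qquad\kappa\to\infty,
\end{equation}
uniformly in $\tau$.

\subsection{A linking invariant that survives screening}

\begin{proposition}\label{prop:hol}
Let $m>0$ and $M\ge0$. Consider the branch $\lambda_+$, or the branch
$\lambda_-$ if $|\bA|<m$ on the contour.
\begin{enumerate}
\item[(a)] For one torus, let $\cC$ lie in a plane containing the axis
and have linking number $N$. For every momentum profile in that plane,
\begin{equation}\label{eq:holN}
\Hol(\cC)=(-1)^N .
\end{equation}
\item[(b)] For two opposite tori, let $\cC$ lie in the interface, avoid
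the axis and wind $N_0$ times around it. For every momentum profile in
the interface,
\begin{equation}\label{eq:holN0}
\Hol(\cC)=(-1)^{N_0}.
\end{equation}
\end{enumerate}
When the holonomy is $-1$, the real eigenvectors along the contour form a
M\"obius line bundle.
\end{proposition}

\begin{proof}
In both cases $\bA$ is tangent to the plane $\Pi$ of the contour. It does
not vanish on $\cC$, by Proposition~\ref{prop:nozero} and
Eq.~\eqref{eq:interface}. By rotational covariance we may choose axes in
which $\Pi=\{x_2=0\}$. Then $H(\bp,\bA)$ is a real symmetric matrix. A
continuous real unit eigenvector satisfies $w^\dagger w'=0$ and returns
to $\pm w(0)$. Hence the holonomy is a sign, and it is $-1$ precisely when
the real line bundle is nonorientable.

Replace $\bp$ by $s\bp$ and let $s$ decrease from one to zero. The
eigenvalue stays simple, so the sign cannot change. At $\bp=0$, write
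$\bA=|\bA|(\sin\vartheta\,\be_1+\cos\vartheta\,\be_3)$. The eigenvectors
for $m\pm|\bA|$ are
\begin{equation}\label{eq:rest}
w_\pm=\frac1{\sqrt2}\begin{pmatrix}\chi_\pm\\ \chi_\pm\end{pmatrix},\qquad
\chi_+=\begin{pmatrix}\cos\frac\vartheta2\\[2pt]\sin\frac\vartheta2\end{pmatrix},\qquad
\chi_-=\begin{pmatrix}-\sin\frac\vartheta2\\[2pt]\cos\frac\vartheta2\end{pmatrix}.
\end{equation}
The holonomy is thus $(-1)^q$, where $q$ is the winding number of $\bA$
along $\cC$ in $\Pi$.

In case (b), Eq.~\eqref{eq:interface} gives $q=N_0$. In case (a), the
plane cuts the tube in two disks. The field has no zeros outside them,
and its winding number around each is one, by
Proposition~\ref{prop:nozero} and reflection. If $\cC$ winds $N_1$ and
$N_2$ times around these disks, then $q=N_1+N_2$. The core circle crosses
$\Pi$ in opposite directions in the two disks, so $N=\pm(N_1-N_2)$.
Therefore $q\equiv N\pmod2$.
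\end{proof}

Equation~\eqref{eq:holN} is a counterpart of Eq.~\eqref{eq:old} for the
spinor. It does not depend on $M$, $j_0$ or the radii. Strong screening
reduces the gap $\lambda_+-\lambda_-$ and requires slower transport, but
the limiting phase is the same. Equation~\eqref{eq:holN0} gives the
$\mathbb Z_2$ twist proposed in Refs.~\cite{r1,r2,source}. The circulation
cannot detect this twist, since $\bA\cdot d\bx=\rho g(\rho)\,d\rho$ is
exact on the interface.

\paragraph{Role of the hypotheses.}
For $m=0$ and $|\bA|<|\bp|$, the eigenspinors in the two chiral blocks
are aligned or anti-aligned with $\bp\mp\bA$. Their holonomy is then
fixed by the winding of $\bp$ and does not detect the torus. The mass is
therefore essential.

Quantization also fails for general nonplanar contours. For one torus,
take $\bp=0$ and a contour that avoids the axis and winds $N_0$ times
around it. Let $\vartheta$ be the angle from $\be_z$ to $\bA$ in the
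meridional plane. The spinor $e^{-i\phi\sigma_3/2}\chi_+(\vartheta)$
returns with the sign $(-1)^{N+N_0}$, and its connection is
$-\frac i2\cos\vartheta\,d\phi$. The upper branch thus has
\[
\Hol(\cC)=(-1)^{N+N_0}
\exp\Bigl(\frac i2\oint_\cC\cos\vartheta\,d\phi\Bigr).
\]

\subsection{Nodal lines of stationary spinors}

The twist has an exact consequence for the operator~\eqref{eq:H}, with no
adiabatic approximation. The argument follows the one for Schr\"odinger
operators with half-integer flux~\cite{hhoo}. Let $\Pi=\{x_2=0\}$ be
either plane of Proposition~\ref{prop:hol}, and let $r$ be the reflection
in it. Define the antiunitary involution
$(\mathcal K\psi)(\bx)=\beta\,\psi(r\bx)^*$.

\begin{proposition}\label{prop:nodal}
Every solution of $H\psi=E\psi$ with real $E$ is a complex linear
combination of two solutions fixed by $\mathcal K$. For a solution fixed
by $\mathcal K$, each of the amplitudes $w_\pm^\dagger\psi$, with $w_\pm$
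as in Eq.~\eqref{eq:rest}, vanishes somewhere on every contour in $\Pi$
with odd $N$ in case (a), or odd $N_0$ in case (b).
\end{proposition}

\begin{proof}
In both cases $\bA(r\bx)=r\bA(\bx)$. The matrices $\alpha_2$ and
$\Sigma_2$ are imaginary, and the other matrices in $H$ are real.
Moreover, $\beta$ anticommutes with $\bal$ and commutes with $\bSig$. It
follows term by term that $\mathcal KH=H\mathcal K$. The two solutions
are $(\psi+\mathcal K\psi)/2$ and $(\psi-\mathcal K\psi)/(2i)$.

Solutions are smooth in the exterior by ellipticity. If
$\mathcal K\psi=\psi$, then $\psi=\beta\psi^*$ on $\Pi$. Since $w_\pm$ is
real and $\beta w_\pm=w_\pm$, the amplitude $w_\pm^\dagger\psi$ is real.
It is continuous along the contour and returns with the opposite sign,
so it has a zero.
\end{proof}

\section{Spinor propagation and the flip source}\label{sec:flip}

\subsection{Wave packets in the varying field}

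Let $\bA$ be the potential of one torus or of the pair. Consider a
fermion of energy $E$ and velocity $\bv$, and put $\mu=m/E$, so that
$\bv^2+\mu^2=1$. We decompose vectors into parts parallel and transverse
to $\bv$ and define
\begin{equation}\label{eq:Omega}
\bOm=\bA_\parallel+\mu\bA_\perp=\mu\bA+\frac{(\bv\cdot\bA)\bv}{1+\mu}.
\end{equation}
At $\bv=0$ we have $\mu=1$, and the decomposition is immaterial. The
matrices $P=\frac12(1+\bal\cdot\bv+\mu\beta)$ and $Q=1-P$ are orthogonal
projections. An isometry from $\mathbb C^2$ onto the range of $P$ is
\[
\Lambda=\frac1{2\sqrt{1+\mu}}
\begin{pmatrix}1+\mu-\bsig\cdot\bv\\1+\mu+\bsig\cdot\bv\end{pmatrix}.
\]
Multiplication of Pauli matrices gives
\begin{equation}\label{eq:bilinears}
\begin{gathered}
\Lambda^\dagger\bal\Lambda=\bv,\qquad
\Lambda^\dagger\gamma^5\Lambda=\bsig\cdot\bv,\qquad
\Lambda^\dagger\bSig\Lambda=\bsig_\parallel+\mu\bsig_\perp,\\
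\Lambda^\dagger\beta\bSig\Lambda=\mu\bsig_\parallel+\bsig_\perp,\qquad
\Lambda^\dagger i\beta\bal\Lambda=\bsig\times\bv .
\end{gathered}
\end{equation}

For $\chi_0\in C_c^\infty(\mathbb R^3;\mathbb C^2)$, let $\chi$ solve
\begin{equation}\label{eq:transport}
(\partial_t+\bv\cdot\nabla)\chi=-i\,\bsig\cdot\bOm\,\chi,\qquad
\chi(0)=\chi_0 .
\end{equation}
The spin density $\bze=\chi^\dagger\bsig\chi$ then obeys
\begin{equation}\label{eq:precession}
(\partial_t+\bv\cdot\nabla)\bze=2\,\bOm\times\bze .
\end{equation}
Let $\psi$ be the exact solution of $i\partial_t\psi=H\psi$ with
\begin{equation}\label{eq:data}
\psi(0)=e^{iE\bv\cdot\bx}
\Bigl[1+\frac1{2E}\,Q\,(-i\bal\cdot\nabla+\bSig\cdot\bA)\Bigr]\Lambda\chi_0 .
\end{equation}
The $1/E$ term prepares a positive-energy packet. Without it,
Zitterbewegung would in general contribute to $S$ at the order computed
below.

\begin{proposition}\label{prop:wkb}
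Fix $T,\delta>0$. Suppose that $\operatorname{supp}\chi_0+t\bv$ stays at
distance at least $\delta$ from the solid tori for $0\le t\le T$. Then,
for $E\ge1/a$ and $0\le t\le T$,
\begin{gather}
\bigl\|\psi-e^{iE(\bv\cdot\bx-t)}\Lambda\chi\bigr\|_{L^2}\le CE^{-1},
\label{eq:psierr}\\
iS=\frac1{2E}\Bigl[\nabla\cdot(\bze_\perp+\mu\bze_\parallel)
+2\,\bv\cdot(\bA\times\bze)\Bigr]+\mathcal E,\qquad
\|\mathcal E\|_{L^1}\le CE^{-2}.
\label{eq:flip}
\end{gather}
The constant depends only on $\bA$, $\chi_0$, $T$ and $\delta$. In
particular, it is uniform in $0\le m/E\le1$.
\end{proposition}

\begin{proof}
Put $L=i\partial_t+i\bal\cdot\nabla-\bSig\cdot\bA$. For any amplitude $b$,
\[
(i\partial_t-H)\,e^{iE(\bv\cdot\bx-t)}b
=e^{iE(\bv\cdot\bx-t)}\,(Lb+2EQb).
\]
We construct $b=b_0+b_1/E+b_2/E^2$ with
\[
Qb_0=0,\qquad Lb_0=-2Qb_1,\qquad Lb_1=-2Qb_2 .
\]
By Eq.~\eqref{eq:bilinears},
$\Lambda^\dagger L\Lambda=i(\partial_t+\bv\cdot\nabla)-\bsig\cdot\bOm$.
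Thus $b_0=\Lambda\chi$ satisfies $PLb_0=0$, and we may set
$Qb_1=-\frac12Lb_0$. Next set $Pb_1=\Lambda\chi_1$, where
\[
(\partial_t+\bv\cdot\nabla+i\bsig\cdot\bOm)\chi_1
=i\Lambda^\dagger LQb_1,\qquad\chi_1(0)=0 .
\]
This gives $PLb_1=0$, and we take $b_2=-\frac12Lb_1$.

All three amplitudes are supported in $\operatorname{supp}\chi_0+t\bv$,
where $\bA$ is smooth. The coefficients depend smoothly on $(\bv,\mu)$ in
a compact hemisphere. The amplitudes and their derivatives are therefore
bounded uniformly in these parameters.

The function $\tilde\psi=e^{iE(\bv\cdot\bx-t)}b$ solves the Dirac equation
up to a residual of modulus $E^{-2}|Lb_2|$. Since $Q\partial_tb_0=0$, its
initial value differs from Eq.~\eqref{eq:data} only by the $b_2$ term.
The potential is bounded, so $H$ is self-adjoint, and Duhamel's formula
gives $\|\psi-\tilde\psi\|_{L^2}\le CE^{-2}$. This proves
Eq.~\eqref{eq:psierr}. By the Cauchy--Schwarz inequality, it also gives
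$iS=b^\dagger\Gamma b+O(E^{-2})$ in $L^1$.

The matrix $\Gamma$ anticommutes with $\bal$ and $\beta$, so
$P\Gamma P=0$. Hence $b_0^\dagger\Gamma b_0=0$, and
\[
b^\dagger\Gamma b=\frac2E\operatorname{Re}\,b_0^\dagger\Gamma Qb_1+O(E^{-2})
=-\frac1E\operatorname{Re}\,b_0^\dagger\Gamma Lb_0+O(E^{-2}).
\]
The time derivative drops out, again because $P\Gamma P=0$. The matrices
$i\Gamma\bal=-\beta\bSig$ and $\Gamma\bSig=i\beta\bal$ are Hermitian, so
\[
-\operatorname{Re}\,b_0^\dagger\Gamma Lb_0
=\tfrac12\nabla\cdot(b_0^\dagger\beta\bSig\,b_0)
+\bA\cdot(b_0^\dagger\,i\beta\bal\,b_0).
\]
Substitution of Eq.~\eqref{eq:bilinears} gives Eq.~\eqref{eq:flip}.
\end{proof}

In a uniform transverse field, the second term of Eq.~\eqref{eq:flip}
reproduces the source found in Ref.~\cite{source}. The divergence term is
absent in that calculation, and it contributes even for a fermion at
rest. By Eqs.~\eqref{eq:bilinears} and~\eqref{eq:psierr}, the chiral
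imbalance is $n_R-n_L=\bv\cdot\bze+O(E^{-1})$ in $L^1$.

\paragraph{Phases along straight rays.}
On the axis of one torus, $\bA$ is parallel to the motion. For $M>0$,
Eq.~\eqref{eq:transport} along the whole axis, traversed upwards,
multiplies $\chi$ by $\exp(i\sigma_3\Phi_\infty/|\bv|)$. The sharp bound
of Proposition~\ref{prop:circ} thus also gives the phase of a fermion
crossing the hole.

The sign of Proposition~\ref{prop:hol} appears in the same equation,
without any guide for the particle. Let $\mu>0$, and let two parallel
rays be opposite sides of a parallelogram $\cC$ admitted in that
proposition. The map $\bA\mapsto\bOm$ is positive definite and preserves
$\Pi$, so $\bOm$ and $\bA$ have the same winding number. Choose a real
eigenspinor of $\bsig\cdot\bOm$ continuously along the initial side, and
likewise along the final side. Since $\bOm\propto j_0$,
Eq.~\eqref{eq:kato} applies on each ray as $j_0\to\infty$. It gives the
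dynamical phase times a sign, and the product of the two signs is
$\Hol(\cC)$. For mirror-image rays on opposite sides of the axis in the
interface, the dynamical phases agree and the relative factor tends to
$-1$.

\subsection{Source strength at the interface}

We now take two opposite tori. The strength $s_0$ was prescribed in
Ref.~\cite{source}. Here it is the quantity
\[
s_0(x,y,t)=\int_{\mathbb R}iS\,dz ,
\]
computed for a packet in the slab $|z|<z_0-a$. Write $n=|\chi_0|^2$,
$\hat\bv=\bv/|\bv|$ and $\hat\bA=\bA/|\bA|$.

\begin{proposition}\label{prop:interface}
Assume the hypotheses of Proposition~\ref{prop:wkb}, with $\chi_0\ne0$
supported in the slab and away from the axis.
\begin{enumerate}
\item[(a)] Let $0<\mu<1$, and let the packet have helicity $s=\pm1$, so
that $\bze(0)=sn\hat\bv$. Then
\begin{equation}\label{eq:short}
\int s_0\,dx\,dy=-\frac{2s\mu|\bv|\,t}{E}\int n\,|\bA_\perp|^2\,d^3x
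+O(t^2/E)+O(E^{-2}).
\end{equation}
The integral on the right is strictly positive.
\item[(b)] Let $\bv=0$ and $\bze(0)=n(\rho,z)\be_x$, with $n$ even in $z$.
Then, in $L^1(\mathbb R^2)$,
\begin{equation}\label{eq:layer}
s_0(t)-s_0(0)=\frac{\cos\phi}{m\rho}
\bigl[F-\partial_\rho(\rho\tilde F)\bigr]+O(m^{-2}),
\end{equation}
where
\[
F=\int n\sin^2(|\bA|t)\,dz,\qquad
\tilde F=\int n\hat A_z^2\sin^2(|\bA|t)\,dz .
\]
The leading term of Eq.~\eqref{eq:layer} is not identically zero at any
$t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The divergence in Eq.~\eqref{eq:flip} integrates to zero, so
\begin{equation}\label{eq:total}
\int s_0\,dx\,dy=\frac1E\int\bv\cdot(\bA\times\bze)\,d^3x+O(E^{-2}).
\end{equation}
The integral on the right vanishes at $t=0$, because $\bze$ is parallel
to $\bv$. By Eq.~\eqref{eq:precession} and an integration by parts, its
time derivative is
\[
\int\bv\cdot\bigl[((\bv\cdot\nabla)\bA)\times\bze
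+2\bA\times(\bOm\times\bze)\bigr]\,d^3x .
\]
At $t=0$ the first term vanishes, and the second equals
$-2s\mu|\bv|\,n|\bA_\perp|^2$. This proves Eq.~\eqref{eq:short}. If
$\bA_\perp$ vanished on an open set, analyticity would make $\bA$ parallel
to $\bv$ throughout the connected exterior. That would contradict
Eq.~\eqref{eq:interface}.

(b) Here $E=m$ and $\bOm=\bA$. The solution of Eq.~\eqref{eq:precession}
is
\[
\bze=n\be_x+n\sin(2|\bA|t)\,\hat\bA\times\be_x
+2n\sin^2(|\bA|t)\bigl[(\hat\bA\cdot\be_x)\hat\bA-\be_x\bigr].
\]
The horizontal part of $\hat\bA\times\be_x$ is $\hat A_z\be_y$, which is
odd in $z$. The horizontal part of the last bracket is
$-\hat A_z^2\cos\phi\,\be_\rho+\sin\phi\,\be_\phi$. The horizontal part of
$\int[\bze(t)-\bze(0)]\,dz$ is therefore
\[
-2\tilde F\cos\phi\,\be_\rho+2F\sin\phi\,\be_\phi .
\]
Taking its divergence and dividing by $2m$ gives Eq.~\eqref{eq:layer}.

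The integral of the leading term over the half-plane $x>0$ is
$(2/m)\int F\,d\rho$. This is positive for $t>0$, since the analytic,
nonconstant function $|\bA|^2$ cannot be constant on an open set.
\end{proof}

\paragraph{A thin layer.}
In case (b), take $n=\mathcal N(\rho)\,\ell^{-1}f(z/\ell)$, with $f$ even
and of unit integral. Since $\hat A_z=O(z)$ and $|\bA|$ is even in $z$,
the leading term of Eq.~\eqref{eq:layer} becomes
\begin{equation}\label{eq:thinlayer}
\frac{\mathcal N(\rho)\cos\phi}{m\rho}\,
\sin^2\!\bigl(\rho g(\rho)\,t\bigr)+O(\ell^2/m).
\end{equation}
The source oscillates at the local angular frequency $2\rho g(\rho)$,
with $g$ given by Eqs.~\eqref{eq:u} and~\eqref{eq:interface}. In this
formula the limit of large $m$ is taken before that of small $\ell$.

\paragraph{Oscillation of the chiral imbalance.}
In case (a), consider a ray in the interface that misses the axis. Let
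$\eta(t)$ be the oriented angle from $\bv$ to $\bOm$ along it, and put
$\eta_0=\eta(0)$ and $\Theta=\int_0^t|\bOm|\,dt'$. By
Eq.~\eqref{eq:interface}, $\sin\eta$ never vanishes. Apply
Eq.~\eqref{eq:kato} to both real eigenspinors of $\bsig\cdot\bOm$. For
unit density and $j_0\to\infty$, it gives
\[
s\bze=\cos\eta_0\,\hat\bOm
-\sin\eta_0\bigl(\cos2\Theta\;\be_z\times\hat\bOm+\sin2\Theta\;\be_z\bigr)
+O(j_0^{-1}),
\]
with $\hat\bOm=\bOm/|\bOm|$. Consequently,
\begin{align}
\bv\cdot\bze
&=s|\bv|\bigl(\cos\eta_0\cos\eta+\sin\eta_0\sin\eta\cos2\Theta\bigr)
+O(j_0^{-1}),\label{eq:imbalance}\\
\bv\cdot(\bA\times\bze)
&=-s|\bv|\,|\bA_\perp|\,\bigl[\,|\sin\eta_0|\sin2\Theta+O(j_0^{-1})\bigr].
\label{eq:oscillation}
\end{align}
Here $\eta$ is independent of $j_0$, while $\Theta$ is proportional to it.

Choose first $j_0$ large, then a sufficiently narrow packet around the
ray, and finally $E$ large at fixed $\mu$. By Eqs.~\eqref{eq:total}
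and~\eqref{eq:oscillation}, the total strength $\int s_0\,dx\,dy$ of the
exact Dirac solution then changes sign on $[0,T]$ at least any prescribed
number of times. Propagation in the screened field therefore produces
both the oscillating chiral imbalance and the nonzero interface strength
asked for in Ref.~\cite{source}.

\paragraph{Tetrad response.}
For $M>0$, the quasi-static prescription of Ref.~\cite{source} assigns to
the source the triad rotation $\frac13\int(G_M*iS)\,dz$ along the normal.
Integrating the Yukawa equation in $z$ shows that this equals
\[
\tfrac13\,(-\partial_x^2-\partial_y^2+M^2)^{-1}s_0 .
\]
It is nonzero whenever $s_0$ is nonzero, and it reduces to $s_0/(3M^2)$
for a uniform layer. As in that reference, the prescription requires the
source to vary slowly on the time scale $M^{-1}$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}p{0.26\linewidth}p{0.29\linewidth}p{0.37\linewidth}@{}}
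\toprule
Quantity & Ref.~\cite{source} & This work\\
\midrule
Circulation & Evaluated for $M=0$
& All $M$ and all contours, Eq.~\eqref{eq:Phi}; sharp range for simple
contours\\
Linking invariant & Circulation; lost for $M>0$
& Meridional holonomy $(-1)^N$ for all $M$\\
M\"obius twist & Proposed
& Interface holonomy $(-1)^{N_0}$ and exact nodal lines\\
Interface source & Prescribed
& Derived with an error bound, Eq.~\eqref{eq:flip}\\
\bottomrule
\end{tabular}
\caption{Circulation, holonomy and flip source of the toroidal domains.}
\end{table}

\section{Conclusions}

The screened potential of a finite poloidal torus is generated by one
positive scalar function. This representation gives the circulation on
every contour. On simple contours the circulation stays above
$\Phi_\infty$, approaches that value as the contour expands, and decays
at strong screening with a rate equal to the distance from the tube.

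The potential has no exterior zeros, and its direction turns once around
the tube for every screening mass. A massive spinor records this winding
as the sign $(-1)^N$ on meridional contours. Between opposite domains,
the radial field gives a M\"obius bundle around the axis, although the
circulation there is zero. The twist occurs at arbitrarily weak field and
needs no finite rotation of the tetrad.

The Dirac equation also determines the flip source.
Equation~\eqref{eq:flip} gives it in the varying field, and
Eqs.~\eqref{eq:short}--\eqref{eq:oscillation} show that its interface
strength is nonzero and oscillatory.

These results concern a one-particle spinor in the prescribed background
of Ref.~\cite{source}. The formulas for the circulation and the holonomy
and the nodal statement are exact. The source formula is asymptotic at
large $E$, on finite time intervals and away from the current sheets. The
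back-reaction of the spinor on the tori and their stability under the
Ricci flow are not addressed.

\end{document}
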